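\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Non-isothermal electrodiffusion with large temperature variations]{On Non-isothermal Electrodiffusion with Large Temperature Variations}
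\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional non-isothermal Nernst--Planck--Navier--Stokes system with logarithmic thermodiffusion, for any number of ionic species with any diffusivities and valences. Abdo and Lin proved global well-posedness when the oscillation of the initial temperature lies below a threshold that decays at least like the reciprocal of the size of the data. For a given ionic mass, we raise this threshold to the reciprocal of the logarithm of that size, multiplied by the square root of the thermal diffusivity. In particular, large temperature variations are allowed when heat diffuses fast. We also prove that a solution can lose regularity only if its velocity becomes unbounded in $\BMO^{-1}$. We deduce that no smallness assumption of any kind is needed when the fluid obeys the Stokes equations. All these global solutions converge exponentially to equilibrium. For the Navier--Stokes coupling, the case of arbitrary data and parameters remains open.
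\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid diffuse, migrate in the electric field that they generate, and travel with the flow. If the temperature is not uniform, they also drift along its gradient. Abdo and Lin \cite{AL} recently derived a model containing all four effects and proved that it is globally well posed in two dimensions when the initial temperature is nearly constant. They left open what happens without that assumption. In this paper we weaken the assumption substantially, and we show that it can be dropped altogether in the absence of the convective term in the momentum equation.

\smallskip\noindent
{\bf The non-isothermal system.}
On $\TT^2=\mathbb R^2/\mathbb Z^2$, the concentrations $c_1,\dots,c_N$, the potential $\phi$, the velocity $u$, the pressure $P$ and the temperature $T$ obey
\begin{subequations}\label{sys}
\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot F_i,\qquad F_i=\na c_i+\frac{z_i}{T}c_i\na\phi+c_i\log c_i\,\na\log T,\label{eq:c}\\
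&-\Delta\phi=\rho=\sum_{i=1}^Nz_ic_i,\\
&\pa_tu+\iota\,u\cdot\na u+\na P-\nu\Delta u=-\rho\na\phi+\beta(T-T_r)\vec k,\qquad \na\cdot u=0,\label{eq:u}\\
&\pa_tT+u\cdot\na T=\kappa\Delta T.\label{eq:T}
\end{align}
\end{subequations}
Here $D_i,\nu,\kappa,\beta>0$ and $z_i\in\mathbb R$ are constants, $\vec k$ is the vertical unit vector, and $T_r$ is the mean of the initial temperature. The elementary charge, the permittivity and Boltzmann's constant have been absorbed into $z_i,\phi,T$ and $\beta$. For $\iota=1$ this is the Nernst--Planck--Navier--Stokes (NPNS) system of \cite{AL}. For $\iota=0$ it is the corresponding Nernst--Planck--Stokes system.

\smallskip\noindent
{\bf Literature review.}
At constant temperature, Constantin and Ignatova \cite{CI} proved global regularity for large data in two dimensions. Constantin, Ignatova and Lee \cite{CIL} treated the Stokes coupling in three dimensions, for two species or for equal diffusivities. Non-isothermal electrokinetic models with a full energy balance are studied in \cite{BPZ,HLLL,JLZ}. Abdo, Hu and Lin \cite{AHL} constructed global weak solutions of the three-dimensional Nernst--Planck--Boussinesq system, whose flux lacks the term $c_i\log c_i\na\log T$.

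To our knowledge, the only earlier global result for \eqref{sys} is \cite[Theorem 1.2]{AL}. Its hypotheses include two inequalities of the form
\begin{equation}\label{ALcond}
C(1+\mathcal Q_0)\big(1+\|T_0\|_{\dot H^{3/2}}^2\big)\|T_0-T_r\|_{L^\infty}\le\frac\nu2,\qquad
C\,\Gamma^{3/2}(1+\mathcal Q_0)^{3/2}\|T_0-T_r\|_{L^\infty}^2\le\frac12 .
\end{equation}
Here $\mathcal Q_0$ is the initial energy. The constant $\Gamma$ dominates $\|\na u_0\|_{L^2}^2$ and $\sum_i\|c_{i0}\|_{L^2}^4$, and it contains a Gr\"onwall exponential of $\mathcal Q_0$.

\smallskip\noindent
{\bf Main results.}
We use the class of data of \cite{AL}. We call $(c_{i0},u_0,T_0)\in H^1\times H^1\times H^{5/2}$ \emph{admissible} if each $c_{i0}$ has a positive lower bound, $\sum_iz_i\int c_{i0}=0$, $u_0$ is divergence free with zero mean, and $T_0\ge T^*>0$. By \cite[Theorem 1.1]{AL}, such data generate a unique solution on some interval $[0,\tau]$ with
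\begin{equation}\label{class}
c_i,\,u\in L^\infty(0,\tau;H^1)\cap L^2(0,\tau;H^2),\qquad T\in L^\infty(0,\tau;H^{5/2})\cap L^2(0,\tau;H^{7/2}),
\end{equation}
and with $c_i$ bounded below by a positive constant. That theorem is stated for $\iota=1$. Its proof also covers $\iota=0$, since deleting $u\cdot\na u$ only removes terms from the estimates.

We write $[0,t^*)$ for the maximal interval of existence and put $\bar c_i=\int c_{i0}$. We say that the solution is \emph{globally regular} if $t^*=\infty$ and there are $\Gamma_0,\gamma>0$ such that, for all $t\ge0$,
\begin{gather}
\sum_i\|c_i(t)\|_{H^1}+\|u(t)\|_{H^1}+\|T(t)-T_r\|_{H^{5/2}}\le\Gamma_0,\label{unif}\\
\sum_i\|c_i(t)-\bar c_i\|_{L^2}+\|u(t)\|_{L^2}+\|T(t)-T_r\|_{L^2}\le\Gamma_0e^{-\gamma t}.\label{decay}
\end{gather}
The conclusion of \cite[Theorem 1.2]{AL} is \eqref{unif}. We measure the data by
\[
\delta=\log\frac{\max T_0}{\min T_0},\qquad M=\sum_i\bar c_i,\qquad
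\cN=e+\sum_i\|c_{i0}\|_{L^2}+\|\na u_0\|_{L^2}+\|\na T_0\|_{L^4}.
\]

Our first result concerns the full NPNS system.

\begin{Thm}\label{thm:log}
Let $\iota=1$ and $\kappa_0>0$. There is $c_*>0$, depending only on $N,z_i,D_i,\nu,\beta,T^*$ and $\kappa_0$, with the following property. If $\kappa\ge\kappa_0$ and the admissible data satisfy
\begin{equation}\label{cond}
\delta\le\frac{c_*\sqrt\kappa}{(1+M)^5\log\cN},
\end{equation}
then the solution is globally regular.
\end{Thm}

Fix the parameters and the mass $M$. Since $\|\na T_0\|_{L^4}\le C\|T_0\|_{\dot H^{3/2}}$, the conditions \eqref{ALcond} force $\delta\le C/\cN$, whereas \eqref{cond} asks only for $\delta\le c/\log\cN$. Thus a temperature contrast $\delta$ is now compatible with data of size $e^{c/\delta}$. Moreover, \eqref{cond} does not require $\delta$ to be small. It holds for any admissible data once $\kappa$ is large, and the required size of $\kappa$ grows only like $\delta^2\log^2\cN$.

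Our second result makes no assumption on the size of the data. Write $u=\na^\perp\psi$ with $\psi$ periodic, and set $\|u\|_{\BMO^{-1}}=\|\psi\|_{\BMO}$, the mean oscillation being taken over balls of radius at most $1/2$.

\begin{Thm}\label{thm:crit}
Let $\iota\in\{0,1\}$, and let the data be admissible. The solution is globally regular if and only if
\[
\sup_{0\le t<t^*}\|u(t)\|_{\BMO^{-1}}<\infty .
\]
In particular, if $t^*<\infty$, then $\limsup_{t\to t^*}\|u(t)\|_{L^2}=\infty$.
\end{Thm}

For the Stokes coupling the criterion always holds, and this settles the large-data problem.

\begin{Thm}\label{thm:stokes}
Let $\iota=0$. For all values of the parameters and all admissible data, the solution is globally regular.
\end{Thm}

Finally, dilute electrolytes need no restriction on $\delta$ or $\kappa$, even when $\iota=1$.

\begin{Thm}\label{thm:dilute}
Let $\iota=1$ and $R>0$. There is $M_0>0$, depending only on $R$, $T^*$ and the parameters, such that the solution is globally regular for all admissible data with
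\[
M\le M_0,\qquad \|u_0\|_{L^2}+\|\na T_0\|_{L^4}+\sum_i\int_{\TT^2}c_{i0}\log\frac{c_{i0}}{\bar c_i}\,dx\le R .
\]
\end{Thm}

These results fall short of the natural goal, which is Theorem~\ref{thm:stokes} with $\iota=1$. We neither prove nor disprove that statement, and we do not claim that \eqref{cond} is optimal. Remark~\ref{rem:open} identifies the missing estimate.

\smallskip\noindent
{\bf Mathematical challenges and strategies.}
The mass of the ions and the oscillation of the temperature are both invariant under the parabolic scaling in two dimensions. The factor $\log c_i$ therefore makes thermodiffusion logarithmically supercritical. In \cite{AL} it is controlled by Sobolev norms of $T$, which leads to \eqref{ALcond}.

For Theorem~\ref{thm:log} we use instead functionals of $c_i$ and $T$ that contain no derivatives, so that the velocity drops out of their evolution. We truncate $\log c_i$ at a height comparable, for fixed mass, to $\log\cN$, in the spirit of Brezis and Gallouet \cite{BG}. A corrector that is linear in $\log T$ cancels the truncated thermodiffusive term at the price of errors carrying a factor $1/\kappa$. A second corrector, quadratic in $\log T$, absorbs these errors. Weighting an $L^p$ norm by a function of a bounded scalar is an idea from chemotaxis, due to Winkler \cite{Wi} and Tao \cite{Ta}.

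The argument closes only if the concentrations obey bounds that are polynomial in $\cN$. With three or more species, however, the electric term in the $L^p$ balance has no sign. We divide the $i$-th equation by $D_i$, a familiar device for Nernst--Planck systems (see \cite{CIL}), and observe that the bad part of this term is then of size $p-1$. Taking $p$ close to $1$ gives the polynomial bound.

For Theorem~\ref{thm:crit}, a drift in $L^\infty_t\BMO^{-1}_x$ makes the temperature H\"older continuous, by the work of Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} and of Friedlander and Vicol \cite{FV}. The resulting gain of a power beats the logarithm. H\"older continuity of the temperature was used in a similar way by Wang and Zhang \cite{WZ} for the Boussinesq system. For Theorem~\ref{thm:stokes} we bound the electric force by the mass alone, through the symmetrization that Delort \cite{De} and Schochet \cite{Sc} used for vortex sheets. We combine this with an endpoint duality estimate of the type introduced by Yamazaki \cite{Ya}.

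\smallskip\noindent
{\bf Organization of the paper.}
Section~\ref{sec2} contains the basic estimates, and Section~\ref{sec3} reduces global regularity to two integral bounds. The logarithmic estimates are derived in Section~\ref{sec4}. Theorems~\ref{thm:log} and~\ref{thm:dilute} are proved in Section~\ref{sec5}, and Theorems~\ref{thm:crit} and~\ref{thm:stokes} in Section~\ref{sec6}. Two auxiliary lemmas are recorded in Appendix~\ref{app}.

We abbreviate $\|\cdot\|_{L^q(\TT^2)}$ to $\|\cdot\|_q$, and integrals without limits are over $\TT^2$. Unless stated otherwise, $C$ depends only on $N,z_i,D_i,\nu,\beta,T^*$ and $\kappa_0$, and subscripts indicate further dependence. Outside Theorem~\ref{thm:log} we take $\kappa_0=\kappa$. For a function $g\ge0$ on a time interval $I$ we put
\[
[g]=\sup_{t\in I}\int_{I\cap[t,t+1]}g(\tau)\,d\tau .
\]

\section{Preliminary estimates}\label{sec2}

Let $\iota\in\{0,1\}$, and consider a solution in the class \eqref{class}. It is continuous in time with values in $H^1\times H^1\times H^{5/2}$. Since $c_i$ and $T$ stay away from zero, parabolic bootstrapping shows that it is smooth for $t>0$. This justifies the computations below. The means of $c_i$, $u$ and $T$ are conserved, and $\min T_0\le T\le\max T_0$. We set
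\[
\sigma=\sum_ic_i,\qquad m=1+M,\qquad \theta=T-T_r,\qquad \omega=\max T_0-\min T_0,
\]
so that $|\rho|\le C\sigma$, $|\theta|\le\omega\le C\|\na T_0\|_4$ and $m\le\cN$. For $1\le p\le2$, define
\[
\cD_p=m^p+\sum_i\int c_i^{p-2}|\na c_i|^2 .
\]
We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|w\|_b^b\le C\|w\|_{H^1}^{b-a}\|w\|_a^a,\qquad 1\le a\le b\le10,
\end{equation}
whose constant is uniform in this range of exponents.

\begin{lem}
For $1\le p\le2$ and $1\le q\le5$, it holds that
\begin{gather}
\int\sigma^q\le Cm\,\cD_p^{(q-1)/p},\label{sigq}\\
\|\na\phi\|_4^2\le C\|\rho\|_1\|\rho\|_2,\qquad \int\sigma^p|\na\phi|^2\le Cm^2\cD_p.\label{field}
\end{gather}
\end{lem}

\begin{proof}
Let $w=c_i^{p/2}$. Then $\|w\|_1^2\le\|w\|_{2/p}^2\le m^p$, so $\|w\|_{H^1}^2\le C\cD_p$ by Poincar\'e's inequality. Now \eqref{GN} with $a=2/p$ and $b=2q/p$ gives \eqref{sigq}. Elliptic regularity and the embedding $W^{1,4/3}\subset L^4$ yield $\|\na\phi\|_4^2\le C\|\rho\|_{4/3}^2\le C\|\rho\|_1\|\rho\|_2$. Hence
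\[
\int\sigma^p|\na\phi|^2\le Cm\Big(\int\sigma^{2p}\Big)^{1/2}\Big(\int\sigma^2\Big)^{1/2}\le Cm^2\,\cD_p^{\frac{2p-1}{2p}+\frac1{2p}}. \qedhere
\]
\end{proof}

For $f\in H^2$, writing $\|\na f\|_4^4=-\int f\,\na\cdot(|\na f|^2\na f)$ gives
\begin{equation}\label{L4}
\|\na f\|_4^2\le C\|f\|_\infty\|\Delta f\|_2 .
\end{equation}

\begin{lem}
The temperature satisfies
\begin{gather}
\ddt\|\na T\|_2^2+2\kappa\|\Delta T\|_2^2\le2\|\na u\|_2\|\na T\|_4^2,\label{T1}\\
\ddt\|\na T\|_4^4\le C\big(1+\|\na u\|_2^2\big)\|\na T\|_4^4,\label{T2}\\
\|\na T(t)\|_4\le\max\Big\{\|\na T_0\|_4,\ C\omega\sup_{\tau\le t}\|u(\tau)\|_6\Big\}.\label{T3}
\end{gather}
\end{lem}

\begin{proof}
Testing \eqref{eq:T} with $-\Delta T$ and using $\int(u\cdot\na T)\Delta T=-\int\pa_ju_k\,\pa_kT\,\pa_jT$ gives \eqref{T1}. Let $y=\|\na T\|_4^4$ and $H=\int|\na T|^2|\na^2T|^2$. Testing \eqref{eq:T} with $-\na\cdot(|\na T|^2\na T)$, we find
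\[
\tfrac14y'+\kappa H\le\int(u\cdot\na T)\,\na\cdot(|\na T|^2\na T)=-\int|\na T|^2\,\pa_ju_k\,\pa_kT\,\pa_jT .
\]
By Ladyzhenskaya's inequality for $|\na T|^2$, the last integral is at most $C\|\na u\|_2\,y^{1/2}(H+y)^{1/2}$. This gives \eqref{T2}.

Next,
\[
\|\na T\|_6^6=-\int\theta\,\na\cdot(|\na T|^4\na T)\le C\omega H^{1/2}\|\na T\|_6^3,
\]
so $\|\na T\|_6^3\le C\omega H^{1/2}$. Since $\|\na T\|_4\le\|\na T\|_6$, it follows that, when $y>0$,
\[
\tfrac14y'+\kappa H\le CH^{1/2}\|u\|_6\|\na T\|_6^2\le\frac{C\omega\|u\|_6}{\|\na T\|_4}\,H .
\]
Thus $y'\le0$ whenever $\|\na T\|_4>C\omega\|u\|_6/\kappa_0$, and \eqref{T3} follows.
\end{proof}

\begin{lem}
The velocity satisfies
\begin{gather}
\ddt\|u\|_2^2+\nu\|\na u\|_2^2\le CM^2\|\rho\|_2^2+C\|\theta\|_2^2,\label{u1}\\
\ddt\|\na u\|_2^2+\nu\|\Delta u\|_2^2\le C\|\sigma\|_2^2\,\cD_2+C\omega^2.\label{u2}
\end{gather}
\end{lem}

\begin{proof}
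We test \eqref{eq:u} with $u$ and with $-\Delta u$. On $\TT^2$ the convective term vanishes in both cases. For \eqref{u1}, we use \eqref{field} to get
\[
\Big|\int\rho\na\phi\cdot u\Big|=\Big|\int\na\phi\otimes\na\phi:\na u\Big|\le CM\|\rho\|_2\|\na u\|_2 .
\]
For \eqref{u2}, we use $\|\rho\na\phi\|_2^2\le\|\rho\|_4^2\|\na\phi\|_4^2\le C\cD_2\|\sigma\|_2^2$. The inequalities of Poincar\'e and Young conclude the proof.
\end{proof}

We also need the entropy and the Fisher information,
\[
\cE=\sum_i\frac1{D_i}\int c_i\log\frac{c_i}{\bar c_i}\ge0,\qquad \cI=\sum_i\int\frac{|\na c_i|^2}{c_i}=\cD_1-m .
\]
The logarithmic Sobolev inequality on $\TT^2$ gives $\cE\le C\cI$.

\begin{lem}
It holds that
\begin{equation}\label{E1}
\cE'+\cI\le C\Big(\|\rho\|_2\|\na\phi\|_4+\cI^{1/2}\sum_i\|\sqrt{c_i}\log c_i\|_4\Big)\|\na T\|_4 .
\end{equation}
Moreover, for every $q>4$,
\begin{equation}\label{E2}
\cE'+\tfrac12\cD_1\le C_{q,m}\big(1+\|\na T\|_4^q\big),
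\end{equation}
where $C_{q,m}$ is nondecreasing in $m$.
\end{lem}

\begin{proof}
We test \eqref{eq:c} with $D_i^{-1}\log c_i$, sum over $i$, and integrate by parts in $\int T^{-1}\na\rho\cdot\na\phi$. This gives
\[
\cE'+\cI+\int\frac{\rho^2}T=-\int\frac{\rho\,\na\phi\cdot\na T}{T^2}-\sum_i\int\log c_i\,\frac{\na c_i\cdot\na T}{T},
\]
and \eqref{E1} follows from H\"older's inequality. Let $\eta=\frac14-\frac1q$. By \eqref{sigq} and \eqref{field},
\[
\|\rho\|_2\|\na\phi\|_4\le C_m\cD_1^{3/4},\qquad \|\sqrt{c_i}\log c_i\|_4^4\le C_q\Big(1+\int\sigma^{2+4\eta}\Big)\le C_{q,m}\cD_1^{1+4\eta}.
\]
Since $\cD_1\ge1$, the right side of \eqref{E1} is at most $C_{q,m}\cD_1^{1-1/q}\|\na T\|_4$. Young's inequality yields \eqref{E2}.
\end{proof}

\section{Extension of the local solution}\label{sec3}

The following proposition reduces each of our theorems to a low-order estimate. Its higher-order part follows the scheme of \cite[Section 6]{AL}, and the positivity argument is that of \cite[Proposition 3.2]{AL}.

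\begin{prop}\label{prop:ext}
Let $\iota\in\{0,1\}$. If $[\|\na u\|_2^2]+[\|\sigma\|_2^2]<\infty$ on $[0,t^*)$, then the solution is globally regular.
\end{prop}

\begin{proof}
In this proof $C$ may also depend on the data, on $\kappa$, and on the two quantities in the hypothesis.

\step{Step 1. The temperature gradient in $L^4$.}
By \eqref{T1} and \eqref{L4} with $f=\theta$,
\[
\ddt\|\na T\|_2^2+\kappa\|\Delta T\|_2^2\le C\omega^2\|\na u\|_2^2 .
\]
Lemma~\ref{lem:gron}(a) gives $[\|\Delta T\|_2^2]\le C$, and so $[\|\na T\|_4^4]\le C$ by \eqref{L4}. Now \eqref{T2} and Lemma~\ref{lem:gron}(b) give $\sup_t\|\na T\|_4\le C$. This bound depends only on the parameters, on $\|\na T_0\|_4$ and on $[\|\na u\|_2^2]$.

\step{Step 2. The concentrations in $L^2$ and the velocity in $H^1$.}
Testing \eqref{eq:c} with $c_i$ and using Step 1, we obtain
\[
\frac1{D_i}\ddt\|c_i\|_2^2+\|\na c_i\|_2^2\le C\|c_i\|_4^2\|\na\phi\|_4^2+C\|c_i\log c_i\|_4^2 .
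\]
By \eqref{GN} and \eqref{field}, the first term on the right is at most $C\|\sigma\|_2^2\cD_2^{1/2}$. By \eqref{sigq},
\begin{equation}\label{clogc}
\|c_i\log c_i\|_4^2\le C\Big(1+\int\sigma^{9/2}\Big)^{1/2}\le C\cD_2^{7/8}.
\end{equation}
Hence $y=\sum_iD_i^{-1}\|c_i\|_2^2$ obeys $y'+\frac12\cD_2\le C\|\sigma\|_2^2\,y+C$. Applying Lemma~\ref{lem:gron}(b) to this inequality, and then Lemma~\ref{lem:gron}(a) to \eqref{u2}, we get
\[
\sup_t\big(\|\sigma\|_2+\|\na u\|_2\big)+[\cD_2]+[\|\Delta u\|_2^2]\le C .
\]

\step{Step 3. The temperature in $H^{5/2}$.}
The previous steps imply
\[
\|\na(u\cdot\na T)\|_2^2\le C\|\na u\|_4^2+C\|\na^2T\|_4^2\le C\|\Delta u\|_2^2+C\|\Delta T\|_2\|\na\Delta T\|_2 .
\]
Therefore
\[
\ddt\|\Delta T\|_2^2+\frac\kappa2\|\na\Delta T\|_2^2\le C\|\Delta u\|_2^2+C\|\Delta T\|_2^2,
\]
and $[\|\na\Delta T\|_2^2]\le C$. Since $H^{3/2}$ is an algebra,
\[
\ddt\|\theta\|_{\dot H^{5/2}}^2+\kappa\|\theta\|_{\dot H^{7/2}}^2\le C\|\Delta u\|_2^2\|\theta\|_{\dot H^{5/2}}^2 .
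\]
Lemma~\ref{lem:gron}(b) gives $\sup_t\|\theta\|_{H^{5/2}}+[\|\theta\|_{H^{7/2}}^2]\le C$. In particular, $\|\na T\|_\infty+\|\Delta\log T\|_4\le C$.

\step{Step 4. The concentrations in $H^1$.}
Write \eqref{eq:c} as $\pa_tc_i-D_i\Delta c_i=f_i$. Then
\[
|f_i|\le C\big(1+|u|+|\na\phi|+|\log c_i|\big)|\na c_i|+Cc_i\big(\sigma+|\na\phi|\big)+C|c_i\log c_i|\,|\Delta\log T| .
\]
Let $\Psi(c)=\int_0^c\log^2\xi\,d\xi$, so that $0\le\Psi(c)\le C(1+c^2)$. Since $\|\sigma\|_4^4\le C\cD_2$ by \eqref{GN} and Step 2,
\[
\|\log c_i\,\na c_i\|_2^2=-\int\Psi(c_i)\Delta c_i\le C\cD_2^{1/2}\|\Delta c_i\|_2 .
\]
For the other terms we use the $L^4$ bounds on $u$, $\na\phi$ and $\Delta\log T$, the inequality $\|\na c_i\|_4^2\le C\|\na c_i\|_2\|\Delta c_i\|_2$, and \eqref{clogc}. The result is $\|f_i\|_2^2\le C\cD_2^{1/2}\|\Delta c_i\|_2+C\cD_2$. Consequently,
\[
\ddt\|\na c_i\|_2^2+\frac{D_i}2\|\Delta c_i\|_2^2\le C\cD_2,
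\]
and so $\sup_t\|c_i\|_{H^1}+[\|\Delta c_i\|_2^2]\le C$. This proves \eqref{unif} on $[0,t^*)$.

\step{Step 5. Positivity and extension.}
Suppose that $t^*<\infty$. The function $a(t)=\min_xc_i(x,t)$ is positive and locally Lipschitz on $(0,t^*)$. Evaluating \eqref{eq:c} at a minimum point gives, for almost every $t$,
\[
a'\ge-k(t)\,a\,(1+|\log a|),\qquad k=C\big(1+\|\rho\|_{H^2}+\|\theta\|_{H^{7/2}}\big)\in L^1(0,t^*).
\]
By Gr\"onwall's inequality, the negative part of $\log a$ is bounded on $[t^*/2,t^*)$.

The bounds above also place $\pa_tc_i$ and $\pa_tu$ in $L^2(0,t^*;L^2)$, and $\pa_tT$ in $L^2(0,t^*;H^{3/2})$. By the Lions--Magenes lemma, the solution has a limit in $H^1\times H^1\times H^{5/2}$ as $t\to t^*$, and this limit is admissible. The local theorem then extends the solution past $t^*$, a contradiction. Hence $t^*=\infty$.

\step{Step 6. Convergence to equilibrium.}
The $L^2$ balance for \eqref{eq:T} gives $\|\theta\|_2\le\omega e^{-4\pi^2\kappa t}$. By interpolation with \eqref{unif}, $\|\na T\|_4$ decays exponentially. From \eqref{E1} and \eqref{unif} we have $\cE'+\frac12\cI\le C\|\na T\|_4$. As $\cE\le C\cI$, the entropy decays exponentially. So does $\|c_i-\bar c_i\|_1$, by the Csisz\'ar--Kullback--Pinsker inequality, and so does $\|c_i-\bar c_i\|_2$, by \eqref{GN} and \eqref{unif}. Finally $\rho=\sum_iz_i(c_i-\bar c_i)$, and \eqref{u1} gives the decay of $\|u\|_2$.
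\end{proof}

\section{Logarithmic estimates for the ionic concentrations}\label{sec4}

Throughout this section $\kappa\ge\kappa_0$. It is convenient to replace the temperature by
\[
s=\log\frac{\max T_0}{T}\in[0,\delta].
\]
Then $\na(1/T)=\na s/T$, and
\begin{equation}\label{eq:s}
\pa_ts+u\cdot\na s=\kappa\Delta s-\kappa|\na s|^2,\qquad F_i=\na c_i+\frac{z_i}Tc_i\na\phi-c_i\log c_i\,\na s .
\end{equation}
We assume that, for some number $\Lambda$ and some time $t_1<t^*$,
\begin{equation}\label{hyp}
\Lambda\ge Am^2,\qquad \mu:=\frac{\delta\Lambda m^2}{\sqrt\kappa}\le\mu_0,\qquad \sup_{0\le t\le t_1}\|\na s(t)\|_4\le e^{\Lambda/16}.
\end{equation}
The constants $A\ge1$ and $\mu_0\in(0,1]$ are fixed in the next proof, and they depend only on $N,z_i,D_i,T^*$ and $\kappa_0$. No constant $C$ below depends on $\Lambda,p,m,\kappa$ or $t_1$.

\begin{prop}\label{prop:G}
Assume \eqref{hyp}. For each $p\in(1,2]$ there is a functional $\cG_p$ such that, on $[0,t_1]$,
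\begin{gather}
\frac1C\int\sigma^p\le(p-1)\cG_p\le C\Big(\int\sigma^p+e^{Cm^2}\Big),\label{Gsize}\\
\cG_p'+\frac12\cD_p\le m^p+\cZ_p,\qquad\text{where}\quad \cZ_p=-\frac1p\int\frac\rho T\sum_iz_ic_i^p .\label{Gineq}
\end{gather}
\end{prop}

\begin{proof}
We write $\cD=\cD_p$ and
\[
W=\sum_i\int(1+c_i^p)|\na s|^2 .
\]

\step{Step 1. Truncation of the logarithm.}
Let $\ell(c)=\min\{\max\{\log c,0\},\Lambda\}$. We claim that
\begin{equation}\label{tail}
\mathcal R:=\sum_i\int c_i^p\big(\log c_i-\ell(c_i)\big)^2|\na s|^2\le C\|\na s\|_2^2+Ce^{-\Lambda/16}\cD .
\end{equation}
Where $c_i\le1$ we have $c_i^p\log^2c_i\le1$. Where $1\le c_i\le e^\Lambda$ the integrand vanishes. Where $c_i\ge e^\Lambda$ we have $\log^2c_i\le Cc_i^{1/4}\le Ce^{-\Lambda/4}c_i^{1/2}$. By \eqref{sigq} and \eqref{hyp},
\[
\int c_i^{p+1/2}|\na s|^2\le\Big(\int\sigma^{2p+1}\Big)^{1/2}\|\na s\|_4^2\le Cm^{1/2}e^{\Lambda/8}\cD .
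\]
Since $m^{1/2}\le\Lambda\le Ce^{\Lambda/16}$, this proves \eqref{tail}. Together with \eqref{field}, it gives a bound for the fluxes,
\begin{equation}\label{flux}
\Big(\sum_i\int c_i^{p-2}|F_i|^2\Big)^{1/2}\le C\big(m\cD^{1/2}+\Lambda W^{1/2}\big).
\end{equation}

\step{Step 2. The linear corrector.}
Let $\Phi(c)=\int_0^c\xi^{p-1}\ell(\xi)\,d\xi$. The function $\Phi'$ is locally Lipschitz, and
\begin{equation}\label{Phi}
\tfrac14c^p\,\ell(c/2)\le\Phi(c)\le\Lambda c^p,\qquad 0\le\Phi'(c)\le\Lambda c^{p-1},\qquad |\Phi''(c)|\le2\Lambda c^{p-2}.
\end{equation}
The lower bound comes from integrating over $[c/2,c]$. Define
\[
\mathcal A=\sum_i\int\Big(\frac{c_i^p}{p(p-1)D_i}+\frac1\kappa\Phi(c_i)\,s\Big).
\]
Because $u$ is divergence free, \eqref{eq:c} and \eqref{eq:s} give
\[
\mathcal A'=-\sum_i\int\Big(c_i^{p-2}\na c_i\cdot F_i+\frac{D_i}\kappa\na\big(\Phi'(c_i)s\big)\cdot F_i+\Phi'(c_i)\na c_i\cdot\na s+\Phi(c_i)|\na s|^2\Big).
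\]
We expand $F_i$ in the first term and use
\[
-\int c_i^{p-1}\frac{\na c_i\cdot\na\phi}{T}=\frac1p\int\frac{c_i^p}{T}\big(-\rho+\na\phi\cdot\na s\big).
\]
This yields
\begin{equation}\label{Aid}
\mathcal A'+\cD+\sum_i\int\Phi(c_i)|\na s|^2=m^p+\cZ_p+I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=\sum_i\int c_i^{p-1}\big(\log c_i-\ell(c_i)\big)\na c_i\cdot\na s,\\
I_2&=\frac1p\sum_iz_i\int\frac{c_i^p}T\,\na\phi\cdot\na s,\\
I_3&=-\sum_i\frac{D_i}\kappa\int\big(s\,\Phi''(c_i)\na c_i+\Phi'(c_i)\na s\big)\cdot F_i .
\end{align*}
Only the remainder $\log c_i-\ell(c_i)$ survives in $I_1$. By \eqref{tail}, if $A$ is large,
\begin{equation}\label{I1}
I_1\le\cD^{1/2}\mathcal R^{1/2}\le\tfrac18\cD+C\|\na s\|_2^2 .
\end{equation}

By \eqref{field} and Young's inequality, $I_2\le\frac18\cD+C_1m^2\sum_i\int c_i^p|\na s|^2$. Take $A\ge4C_1$. If $c\ge2e^{4C_1m^2}$, then $\ell(c/2)\ge4C_1m^2$, so $C_1m^2c^p\le\Phi(c)$ by \eqref{Phi}. For smaller $c$ we have $C_1m^2c^p\le e^{Cm^2}$. Hence
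\begin{equation}\label{I2}
I_2\le\tfrac18\cD+\sum_i\int\Phi(c_i)|\na s|^2+e^{Cm^2}\|\na s\|_2^2 .
\end{equation}

Put $Y=\Lambda(W/\kappa)^{1/2}$. By \eqref{Phi}, \eqref{flux} and $\kappa\ge\kappa_0$,
\begin{equation}\label{I3}
\begin{aligned}
I_3&\le\frac{C\Lambda}\kappa\big(\delta\cD^{1/2}+W^{1/2}\big)\big(m\cD^{1/2}+\Lambda W^{1/2}\big)\\
&\le C\Big(\frac\mu{m^2}\cD^{1/2}+Y\Big)\big(m\cD^{1/2}+Y\big)
\le\Big(\frac1{16}+C\mu\Big)\cD+\frac{C_2m^2\Lambda^2}\kappa W .
\end{aligned}
\end{equation}

\step{Step 3. The quadratic corrector.}
Let $V=\sum_i\int(1+c_i^p)s^2$. From \eqref{eq:s},
\[
(\pa_t+u\cdot\na)s^2=\kappa\Delta(s^2)-2\kappa(1+s)|\na s|^2 .
\]
Since $s\ge0$, it follows that
\[
V'+2\kappa W\le-\kappa\sum_i\int\na(c_i^p)\cdot\na(s^2)-p\sum_iD_i\int\na(c_i^{p-1}s^2)\cdot F_i .
\]
Put $X=\delta\cD^{1/2}$. By \eqref{flux}, the right side is at most
\[
C\kappa XW^{1/2}+C\big(X+W^{1/2}\big)\big(mX+\delta\Lambda W^{1/2}\big).
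\]
We have $1\le C\kappa$ and $\delta\Lambda\le\mu\sqrt\kappa\le C\mu\kappa$. The last expression is therefore at most $C\kappa(mX^2+mXW^{1/2}+\mu W)$. If $\mu_0$ is small, Young's inequality gives
\[
V'+\kappa W\le C\kappa m^2\delta^2\cD .
\]
Multiplying by $\lambda=C_2m^2\Lambda^2/\kappa^2$, we obtain
\begin{equation}\label{Vineq}
\lambda V'+\frac{C_2m^2\Lambda^2}\kappa W\le C\mu^2\cD .
\end{equation}

\step{Step 4. Conclusion.}
Let $K=e^{Cm^2}$ dominate the sum of the coefficients of $\|\na s\|_2^2$ in \eqref{I1} and \eqref{I2}, and set
\[
\cG_p=\mathcal A+\lambda V+\frac K\kappa\int s .
\]
By \eqref{eq:s}, $\ddt\int s=-\kappa\|\na s\|_2^2$. Combining \eqref{Aid}--\eqref{Vineq}, we get
\[
\cG_p'+\cD\le m^p+\cZ_p+\Big(\frac5{16}+C\mu\Big)\cD .
\]
This is \eqref{Gineq} when $\mu_0$ is small. Every term of $\cG_p$ is nonnegative, which gives the lower bound in \eqref{Gsize}. The upper bound holds because $\delta\Lambda/\kappa$, $\lambda\delta^2$ and $\delta/\kappa$ are all at most $C$, by \eqref{hyp}.
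\end{proof}

We now control the electric term $\cZ_p$, first for $p$ near $1$ and then for $p=2$.

\begin{prop}\label{prop:poly}
Assume \eqref{hyp}. Then, on $[0,t_1]$,
\[
\sup_t\|\sigma\|_2^2+[\cD_2]\le\cN^{Cm^3}.
\]
\end{prop}

\begin{proof}
Since $\cN\ge e$, multiplicative constants and factors $e^{Cm^2}$ can be absorbed into powers of $\cN$. Since $m\le\cD_p^{1/p}$, \eqref{sigq} gives $\int\sigma^p\le C\cD_p$. By \eqref{Gsize},
\begin{equation}\label{coer}
(p-1)\cG_p\le C\big(\cD_p+e^{Cm^2}\big),\qquad (p-1)\cG_p(0)\le\cN^{Cm^2}.
\end{equation}

Let $p=1+\epsilon$ with $0<\epsilon\le1$, and let $\xi_i=c_i/\sigma\in(0,1]$. Then
\[
\sum_iz_ic_i^p=\sigma^\epsilon\rho-\sigma^p\sum_iz_i\xi_i(1-\xi_i^\epsilon),\qquad 0\le\xi_i(1-\xi_i^\epsilon)\le\epsilon\,\xi_i|\log\xi_i|\le\epsilon .
\]
The term $\sigma^\epsilon\rho$ makes a nonpositive contribution to $\cZ_p$. Hence, by \eqref{sigq},
\[
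\cZ_p\le C\epsilon\int\sigma^{p+1}\le C_3\,\epsilon m\,\cD_p,
\]
where we may take $C_3\ge1$. Choose $\epsilon=1/(4C_3m)$. Then $\cG_p'+\frac14\cD_p\le m^p$. In view of \eqref{coer}, $\cG_p$ decreases whenever $\epsilon\cG_p>C(4m^p+e^{Cm^2})$. It follows that
\begin{equation}\label{Lp}
\sup_{0\le t\le t_1}\int\sigma^{1+\epsilon}\le\cN^{Cm^2}.
\end{equation}

Now take $p=2$. By \eqref{GN} with $a=1+\epsilon$ and $b=3$, and by \eqref{Lp},
\[
\cZ_2\le C\int\sigma^3\le\cN^{Cm^2}\cD_2^{1-\epsilon/2}\le\tfrac14\cD_2+\cN^{Cm^3}.
\]
The last step is Young's inequality, with $2/\epsilon=8C_3m$. Thus $\cG_2'+\frac14\cD_2\le\cN^{Cm^3}$. As before, \eqref{coer} gives $\cG_2\le\cN^{Cm^3}$ on $[0,t_1]$. Integration over time intervals of length at most one then bounds $[\cD_2]$.
\end{proof}

\section{Global well-posedness of the Navier--Stokes coupling}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
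Suppose that \eqref{hyp} holds for some $\Lambda$ and $t_1$. By Proposition~\ref{prop:poly}, \eqref{u2}, Lemma~\ref{lem:gron}(a) and $\omega\le C\cN$,
\begin{equation}\label{upoly}
\sup_{0\le t\le t_1}\|\na u\|_2^2\le\cN^{Cm^3}.
\end{equation}
Since $\|u\|_6\le C\|\na u\|_2$ and $|\na s|\le|\na T|/T^*$, \eqref{T3} now gives
\begin{equation}\label{improved}
\sup_{0\le t\le t_1}\|\na s\|_4\le\cN^{C_4m^3}.
\end{equation}
The constant $C_4$ does not depend on $\Lambda$, $\kappa$, $t_1$ or the data. We enlarge it so that $32C_4\ge A$ and $\|\na s(0)\|_4\le\cN^{C_4}$. We then choose
\[
\Lambda=32C_4m^3\log\cN,\qquad c_*=\frac{\mu_0}{32C_4}.
\]
The first condition in \eqref{hyp} holds, and the second is exactly \eqref{cond}. The third reads $\|\na s\|_4\le\cN^{2C_4m^3}$, and it holds strictly at $t=0$. On any interval $[0,t_1]$ where it holds, it improves to \eqref{improved}. By the continuity of $\|\na s(t)\|_4$, it holds on all of $[0,t^*)$.

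Proposition~\ref{prop:poly} and \eqref{upoly} are therefore valid on $[0,t^*)$, and Proposition~\ref{prop:ext} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilute}]
Assume $M\le1$. For $t_1<t^*$, let $B(t_1)$ be the value of $[\|\na u\|_2^2]$ on $[0,t_1]$. The function $B$ is continuous, and $B(0)=0$. By \eqref{u1} and Lemma~\ref{lem:gron}(a),
\[
B(t_1)\le C_5(1+R^2)+C_5M^2[\|\sigma\|_2^2].
\]
Put $B_*=C_5(1+R^2)+2$, and suppose that $B(t_1)\le B_*$. Step 1 of the proof of Proposition~\ref{prop:ext} gives $\|\na T\|_4\le C_R$ on $[0,t_1]$. Then \eqref{E2}, the inequality $\cE\le C\cD_1$ and Lemma~\ref{lem:gron}(a) give $[\cD_1]\le C_R$. By \eqref{sigq}, $[\|\sigma\|_2^2]\le C_R$.

If $C_5C_RM^2\le1$, we conclude that $B(t_1)\le B_*-1$. By continuity, $B\le B_*$ on $[0,t^*)$, and Proposition~\ref{prop:ext} applies.
\end{proof}

\section{Arbitrary initial data}\label{sec6}

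For a vector field $f$ on $\TT^2$, let
\[
\|f\|_{\mathcal M}=\sup_{x\in\TT^2,\ 0<r\le1/2}\ \frac1r\int_{B_r(x)}|f| .
\]
Poincar\'e's inequality for the stream function and H\"older's inequality give
\begin{equation}\label{morrey}
\|u\|_{\BMO^{-1}}\le C\|u\|_{\mathcal M},\qquad \|f\|_{\mathcal M}\le C\|f\|_2 .
\end{equation}

\subsection{The regularity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By \eqref{morrey}, the condition is necessary, and the last assertion follows from the first. Suppose now that $\sup_{t<t^*}\|u\|_{\BMO^{-1}}<\infty$. In this proof, constants may depend on the solution, but not on time.

\step{Step 1. A subcritical interpolation inequality.}
Let $t_0=\min\{1,t^*/2\}$. On $[0,t_0]$ the temperature is bounded in $H^{5/2}\subset C^1$. For $t\ge t_0$ we apply Lemma~\ref{lem:holder} with $r_0=\min\{1/2,(\kappa t_0/2)^{1/2}\}$. This gives $\alpha\in(0,1)$ such that $\sup_{t<t^*}\|T(t)\|_{C^\alpha}\le C$.

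Let $T^{(r)}$ be a standard mollification of $T$ at scale $r\le1$. Then
\[
\|T-T^{(r)}\|_\infty\le Cr^\alpha,\qquad \|\Delta(T-T^{(r)})\|_2\le2\|\Delta T\|_2,\qquad \|\na T^{(r)}\|_\infty\le Cr^{-1}.
\]
Applying \eqref{L4} to $T-T^{(r)}$, we get $\|\na T\|_4^2\le Cr^\alpha\|\Delta T\|_2+Cr^{-2}$. The choice $r=(1+\|\Delta T\|_2)^{-1/3}$ yields
\[
\|\na T\|_4^2\le C\big(1+\|\Delta T\|_2\big)^{1-\alpha/3}.
\]
Fix $q>4$ with $q(1-\alpha/3)<4$. By Young's inequality, for every $\eta>0$,
\begin{equation}\label{subcrit}
\|\na T\|_4^4+\|\na T\|_4^q\le\eta\|\Delta T\|_2^2+C_\eta .
\end{equation}

\step{Step 2. The coupled energy.}
From \eqref{u1}, \eqref{sigq}, \eqref{T1} and $\cD_1\ge1$, we have
\[
\ddt\|u\|_2^2+\nu\|\na u\|_2^2\le C_6\cD_1,\qquad
\ddt\|\na T\|_2^2+2\kappa\|\Delta T\|_2^2\le\frac\nu2\|\na u\|_2^2+C\|\na T\|_4^4 .
\]
Let $y=4C_6\cE+\|u\|_2^2+\|\na T\|_2^2$. We add the two inequalities to $4C_6$ times \eqref{E2}, and we use \eqref{subcrit} with $\eta$ small. This gives
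\[
y'+C_6\cD_1+\frac\nu2\|\na u\|_2^2+\kappa\|\Delta T\|_2^2\le C .
\]
By the logarithmic Sobolev and Poincar\'e inequalities, the dissipation controls $y$. Lemma~\ref{lem:gron}(a) gives $[\cD_1]+[\|\na u\|_2^2]\le C$. Since $\|\sigma\|_2^2\le C\cD_1$, Proposition~\ref{prop:ext} applies.
\end{proof}

\subsection{The Stokes coupling}

Theorem~\ref{thm:stokes} follows from Theorem~\ref{thm:crit}, \eqref{morrey} and the next proposition. The point is that the bound involves the ions only through their mass.

\begin{prop}\label{prop:stokes}
Let $\iota=0$. Then, for all $t<t^*$,
\[
\|u(t)\|_{\mathcal M}\le C\big(\|u_0\|_2+\omega+M^2\big).
\]
\end{prop}

\begin{proof}
Let $G$ be the Green function of $-\Delta$ on $\TT^2$. Its gradient is odd and satisfies $|\na G(x)|\le C/\operatorname{dist}(x,0)$. For every Lipschitz vector field $\chi$, exchanging $x$ and $y$ gives
\begin{equation}\label{sym}
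\Big|\int\rho\na\phi\cdot\chi\Big|=\frac12\Big|\iint\rho(x)\rho(y)\,\na G(x-y)\cdot\big(\chi(x)-\chi(y)\big)\,dx\,dy\Big|\le CM^2\|\na\chi\|_\infty .
\end{equation}

Let $\mathbb P$ be the Leray projection. By Duhamel's formula, $u=w-v$, where
\[
w(t)=e^{\nu t\Delta}u_0+\beta\int_0^te^{\nu(t-\tau)\Delta}\mathbb P(\theta\vec k)\,d\tau,\qquad
v(t)=\int_0^te^{\nu(t-\tau)\Delta}\mathbb P(\rho\na\phi)\,d\tau .
\]
Since $\theta$ has zero mean, $\|w(t)\|_2\le\|u_0\|_2+C\omega$. This bounds $\|w\|_{\mathcal M}$ by \eqref{morrey}.

To estimate $v$, let $\varphi$ be a measurable vector field supported in a ball of radius $r\le1/2$, with $|\varphi|\le1$. For $1<q<\infty$, the projection $\mathbb P$ is bounded on $L^q$, and the heat semigroup on $\TT^2$ satisfies $\|\na e^{\nu\tau\Delta}f\|_\infty\le C_q\tau^{-1/2-1/q}\|f\|_q$ for all $\tau>0$. Taking $q=4$ and $q=4/3$, we obtain
\[
\|\na e^{\nu\tau\Delta}\mathbb P\varphi\|_\infty\le C\min\big\{\tau^{-3/4}r^{1/2},\ \tau^{-5/4}r^{3/2}\big\}.
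\]
By duality and \eqref{sym},
\[
\Big|\int v(t)\cdot\varphi\Big|\le CM^2\Big(\int_0^{r^2}\tau^{-3/4}r^{1/2}\,d\tau+\int_{r^2}^\infty\tau^{-5/4}r^{3/2}\,d\tau\Big)\le CM^2r .
\]
The supremum over $\varphi$ and over the ball gives $\|v(t)\|_{\mathcal M}\le CM^2$.
\end{proof}

\begin{rem}\label{rem:open}
The bound \eqref{sym} also holds for $\iota=1$. By Theorem~\ref{thm:crit}, global regularity of the NPNS system for all data would follow from an analogue of Proposition~\ref{prop:stokes} that accounts for the Reynolds stress $u\otimes u$. We do not have such an estimate. Critical bounds for the forced Navier--Stokes equations are delicate in two dimensions. For example, Fujii and Tsurumi \cite{FT} show that they fail in $\dot B^{2/p-1}_{p,1}(\mathbb R^2)$ even for small forces.
\end{rem}

\appendix

\section{Auxiliary lemmas}\label{app}

The first lemma is a form of the classical uniform Gr\"onwall lemma.

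\begin{lem}\label{lem:gron}
Let $I$ be an interval with left endpoint $0\in I$. Let $y,h,a,b\ge0$ on $I$, with $y$ continuous on $I$ and locally absolutely continuous in its interior.
\begin{enumerate}
\item[(a)] If $y'+h\le b$ and $h\ge\lambda y$ for some $\lambda>0$, then $\sup y+[h]\le C_\lambda\big(y(0)+[b]\big)$.
\item[(b)] If $y'+h\le ay+b$, then $\sup y\le\big(y(0)+[y]+[b]\big)e^{[a]}$ and $[h]\le(1+[a])\sup y+[b]$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a),
\[
y(t)\le y(0)+\int_0^te^{-\lambda(t-\tau)}b(\tau)\,d\tau\le y(0)+\frac{[b]}{1-e^{-\lambda}}.
\]
In case (b), apply Gr\"onwall's inequality on $[0,t]$ if $t\le1$. If $t>1$, apply it on $[\tau,t]$, where $\tau\in[t-1,t]$ is chosen with $y(\tau)\le[y]$. In both cases, the bound on $[h]$ follows by integrating over intervals of length at most one.
\end{proof}

The second lemma is the H\"older estimate that follows, by the usual decay of oscillation, from the parabolic Harnack inequality of \cite[Theorem 1.1]{SSSZ}; see also \cite{FV}. That inequality concerns $\pa_tf=\na\cdot((\mathrm{Id}+d)\na f)$ with $d$ skew-symmetric and bounded in $L^\infty_t\BMO_x$. The equation below takes this form after rescaling time by $\kappa$, with $d$ having off-diagonal entries $\pm\psi/\kappa$.

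\begin{lem}\label{lem:holder}
Let $0<r_0\le1/2$, and let $f$ be a smooth bounded solution of
\[
\pa_tf+\na^\perp\psi\cdot\na f=\kappa\Delta f\qquad\text{in } Q=B_{r_0}(x)\times(t-r_0^2/\kappa,t],
\]
where $\psi$ is smooth and $\sup_\tau\|\psi(\tau)\|_{\BMO}\le B\kappa$. There are $\alpha\in(0,1)$ and $C$, depending only on $B$, such that
\[
|f(y,t)-f(x,t)|\le C\Big(\frac{|x-y|}{r_0}\Big)^\alpha\Big(\sup_Qf-\inf_Qf\Big)\qquad\text{for all } y\in B_{r_0}(x).
\]
\end{lem}

\begin{thebibliography}{99}

\bibitem{AHL} E. Abdo, R. Hu, and Q. Lin. On the three-dimensional Nernst--Planck--Boussinesq system. arXiv:2405.02152, 2024.

\bibitem{AL} E. Abdo and Q. Lin. On the non-isothermal Nernst--Planck--Navier--Stokes system. arXiv:2608.21640, 2026.

\bibitem{BG} H. Brezis and T. Gallouet. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.}, 4:677--681, 1980.

\bibitem{BPZ} M. Bul\'i\v cek, M. Pokorn\'y, and N. Zamponi. Existence analysis for incompressible fluid model of electrically charged chemically reacting and heat conducting mixtures. arXiv:1612.08120, 2016.

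\bibitem{CI} P. Constantin and M. Ignatova. On the Nernst--Planck--Navier--Stokes system. \emph{Arch. Ration. Mech. Anal.}, 232:1379--1428, 2019.

\bibitem{CIL} P. Constantin, M. Ignatova, and F.-N. Lee. Nernst--Planck--Navier--Stokes systems far from equilibrium. \emph{Arch. Ration. Mech. Anal.}, 240:1147--1168, 2021.

\bibitem{De} J.-M. Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.}, 4:553--586, 1991.

\bibitem{FV} S. Friedlander and V. Vicol. Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:283--301, 2011.

\bibitem{FT} M. Fujii and H. Tsurumi. Asymptotic instability for the forced Navier--Stokes equations in critical Besov spaces. arXiv:2509.21272, 2025.

\bibitem{HLLL} C.-Y. Hsieh, T.-C. Lin, C. Liu, and P. Liu. Global existence of the non-isothermal Poisson--Nernst--Planck--Fourier system. arXiv:2001.08393, 2020.

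\bibitem{JLZ} N. Jiang, Y.-L. Luo, and X. Zhang. Stability of equilibria to the model for non-isothermal electrokinetics. arXiv:1910.04094, 2019.

\bibitem{Sc} S. Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \emph{Comm. Partial Differential Equations}, 20:1077--1104, 1995.

\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak, and A. Zlato\v s. On divergence-free drifts. \emph{J. Differential Equations}, 252:505--540, 2012.

\bibitem{Ta} Y. Tao. Boundedness in a chemotaxis model with oxygen consumption by bacteria. \emph{J. Math. Anal. Appl.}, 381:521--529, 2011.

\bibitem{WZ} C. Wang and Z. Zhang. Global well-posedness for the 2-D Boussinesq system with the temperature-dependent viscosity and thermal diffusivity. \emph{Adv. Math.}, 228:43--62, 2011.

\bibitem{Wi} M. Winkler. Absence of collapse in a parabolic chemotaxis system with signal-dependent sensitivity. \emph{Math. Nachr.}, 283:1664--1673, 2010.

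\bibitem{Ya} M. Yamazaki. The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force. \emph{Math. Ann.}, 317:635--675, 2000.

\end{thebibliography}

\end{document}
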